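\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem*{Notn}{Notation and Terminology}

\numberwithin{equation}{section}

\begin{document}

\title{Linear Independence of Multiple $q$-Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary: 11M32; Secondary: 05A30, 11F11, 11J85}

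\keywords{Multiple $q$-zeta values, multiple Eisenstein series, linear
independence, Okounkov's dimension conjecture.}

\begin{abstract}
We exhibit an explicit family of multiple $q$-zeta values which is linearly
independent over $\C(q)$ and comes close to filling out the dimension
conjectured by Okounkov. The family contains every $\zeta[s_1,\dots,s_r]$ in
which each $s_j-1$ is a power of $2$. It shows that the dimension in weight $k$
is at least a constant multiple of $1.47^k$. The conjectured rate of growth is
$1.4794\ldots$, while the rate for ordinary multiple zeta values is at most
$1.3247\ldots$. We also obtain exponentially many algebraically independent
multiple $q$-zeta values, and exponentially many relations between ordinary
multiple zeta values that admit no $q$-deformation. The proof lets $q$ tend to
$1$ along a horocycle in both directions, and reduces the operator comparing the
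two limits modulo $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:Intro}

In what follows $q$ is a complex variable with $|q|<1$, and
$[m]_q:=(1-q^m)/(1-q)$.

\begin{Def}
An \emph{index} is a finite, possibly empty, sequence $\bs=(s_1,\dots,s_r)$ of
integers $s_j\ge2$. Its \emph{weight} is $|\bs|:=s_1+\cdots+s_r$ and its
\emph{depth} is $r$. The associated \emph{multiple $q$-zeta value} is
\begin{equation}\label{def}
   \zeta[\bs]:=\sum_{m_1>\cdots>m_r>0}\;\prod_{j=1}^r
   \frac{q^{(s_j-1)m_j}}{[m_j]_q^{s_j}},\qquad \zeta[\;]:=1.
\end{equation}
\end{Def}

These series are due to Bradley~\cite{Bradley} and Zhao~\cite{Zhao}, who also
allow $s_j=1$ for $j>1$; the two resulting spaces are compared
in~\cite{BKuhn,HMW}. As $q$ increases to $1$ along the real axis, $\zeta[\bs]$
tends to the multiple zeta value $\zeta(\bs)$. Bradley proved that several
infinite families of relations between multiple zeta values survive the
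deformation, and observed that many others seem not to. How many survive is a
question about dimensions. Let $\mathcal Z_k$ be the $\Q$-span of the series
$(1-q)^{-|\bs|}\zeta[\bs]$ with $|\bs|\le k$, and put
$d_k:=\dim\mathcal Z_k/\mathcal Z_{k-1}$. Okounkov~\cite{Okounkov}, who uses
different generators for the same filtered space, conjectured that
\begin{equation}\label{conj}
   \sum_{k\ge0}d_kx^k\overset{?}{=}
   \frac1{1-x^2-x^3-x^4-x^5+x^8+x^9+x^{10}+x^{11}+x^{12}}.
\end{equation}
This is the $q$-analog of Zagier's dimension conjecture. It predicts that $d_k$
grows like $(1.4794\ldots)^k$.

Lower bounds for $d_k$ are linear independence theorems. In bounded weight such
bounds have been obtained by computing $q$-expansions~\cite{BKuhn,OT}. For
unbounded weight there are the quasimodular forms, and the results of
Pupyrev~\cite{Pupyrev} on the problems of Zudilin~\cite{Zudilin} concerning
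depth~$1$. We know of no exponential lower bound in the literature. The natural
source for one, Brown's theorem~\cite{Brown} on motivic multiple zeta values,
concerns a space that grows only like $(1.3247\ldots)^k$.

In this paper we give an explicit independent family whose rate of growth is
within $0.7$ percent of the rate predicted by~\eqref{conj}. The family is
described in Section~\ref{sect:results}, where we also derive its consequences.
In Section~\ref{sect:limit} we show that $\zeta[\bs]$ tends to a multiple
Eisenstein series when $q\to1$ along a horocycle. Approaching from the other
side reverses the order within each row of the lattice. In
Section~\ref{sect:operators} we compare the two limits and obtain, for each odd
$s\ge3$, an operator that lowers the weight by $s$ and respects all relations.
In Section~\ref{sect:parity} we prove that these operators become triangular on
our family modulo~$2$.

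The closest earlier work is that of Bachmann and Kanno~\cite{BKanno}. By
comparing lattice orders that depend on an integer $N$, they proved that the
algebra of multiple Eisenstein series is graded by weight, is isomorphic to
$\bigoplus_k\mathcal Z_k/\mathcal Z_{k-1}$, and carries an action of
$\mathfrak{sl}_2$. We quote from them an operator of weight $2$. Our
Lemma~\ref{lem:limit} is in the spirit of their comparison, and we prove it in
full because we need both directions of approach. The leading terms of our odd
operators are the linearized Ihara operators of Brown's depth-graded
theory~\cite{BrownDepth}. The idea of proving independence by $2$-adic
triangularity comes from Deligne~\cite{Deligne} and Brown~\cite{Brown}.

We do not prove~\eqref{conj}. Our lower bound falls slightly short of it,
beginning in weight $10$, and we give no upper bound. Our results concern
functions of $q$, not their values at a given point.

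\begin{Notn}
Let $\mathfrak A:=\C\langle\langle a_2,a_3,\dots\rangle\rangle$ be the algebra of
non-commutative formal series. Words $a_\bs:=a_{s_1}\cdots a_{s_r}$ inherit
weight and depth from $\bs$. The coefficient of $a_\bs$ in $P\in\mathfrak A$ is
written $\langle\bs,P\rangle$, and limits are taken coefficientwise. In a product
over an ordered set, larger elements stand further to the left. We write $\iota$
for the automorphism $a_k\mapsto(-1)^ka_k$. The letter $\tau$ denotes a point of
the upper half-plane, and $\eps$ a sign.
\end{Notn}

\section{Dyadic Indices}\label{sect:results}

For an odd integer $s\ge3$, let $2^\nu$ be the largest power of $2$ dividing
$s-1$, and put $s^\flat:=s-2^\nu$. Thus $s^\flat=1$ for $s=3,5,9,17,\dots$,
whereas $7^\flat=5$ and $11^\flat=13^\flat=9$.

\begin{Def}
An index $(s_1,\dots,s_r)$ is \emph{dyadic} if every entry is either $2$ or odd,
and if $s_j>s_i^\flat$ whenever $i<j$ and $s_i,s_{i+1},\dots,s_j$ are all odd.
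We write $b_k$ for the number of dyadic indices of weight $k$.
\end{Def}

In particular, an index is dyadic if every $s_j-1$ is a power of $2$. Our main
result is the following.

\begin{Thm}\label{thm:main}
The functions $\zeta[4]^a\,\zeta[6]^b\,\zeta[\bs]$, where $a,b\ge0$ and $\bs$ is
dyadic, are linearly independent over $\C(q)$.
\end{Thm}

\begin{Thm}\label{thm:dim}
Coefficient by coefficient, we have
\begin{equation}\label{bound}
   \sum_{k\ge0}d_kx^k\ \ge\ \frac1{(1-x^4)(1-x^6)}\sum_{k\ge0}b_kx^k .
\end{equation}
Moreover, there is a constant $c>0$ such that for all $k\ge2$,
\[
   d_k\ge b_k\ge c\,(25/17)^k,\qquad 25/17=1.4705\ldots .
\]
\end{Thm}

The bound agrees with~\eqref{conj} for $k\le9$. It continues as follows.
\[
\begin{array}{c|ccccccccccc}
 k&6&7&8&9&10&11&12&13&14&15&16\\ \hline
 \text{bound~\eqref{bound}}&4&7&9&15&20&32&46&68&101&147&220\\
 \text{conjecture~\eqref{conj}}&4&7&9&15&21&32&47&70&104&153&228
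\end{array}
\]

\begin{Cor}\label{cor:alg}
The functions $\zeta[4]$, $\zeta[6]$ and $\zeta[\bs]$, where $\bs$ runs through
the Lyndon words in the alphabet $\{2^n+1:n\ge0\}$, are algebraically
independent over $\C(q)$.
\end{Cor}

Say that a relation $\sum c_\bs\zeta(\bs)=0$ \emph{deforms} if there are
polynomials $c_\bs(q)$, almost all zero, such that $c_\bs(1)=c_\bs$ for every
index $\bs$ and $\sum c_\bs(q)\zeta[\bs]=0$. The next result makes Bradley's
observation quantitative.

\begin{Cor}\label{cor:deform}
The $\Q$-linear relations between the multiple zeta values with dyadic index of
weight $k$ form a space of dimension $(1-o(1))\,b_k$. No non-zero member of this
space deforms.
\end{Cor}

The first example is $4\zeta(3,2)+6\zeta(2,3)=5\zeta(5)$.

\subsection{Reduction to Multiple Eisenstein Series}

Order $\Z^2$ lexicographically and define
\begin{equation}\label{G}
   G^\eps_\bs(\tau):=\lim_{L\to\infty}
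   \sum_{\substack{(n_1,t_1)>\cdots>(n_r,t_r)>(0,0)\\ n_1\le L}}\;
   \prod_{j=1}^r\frac1{(n_j\tau+\eps t_j)^{s_j}},
\end{equation}
with the value $1$ for the empty index. Each truncated sum converges absolutely,
and the existence of the limit will follow from Lemma~\ref{lem:row}. The functions
$G_\bs:=G^+_\bs$ are the \emph{multiple Eisenstein series} of Gangl, Kaneko and
Zagier~\cite{GKZ}. In particular, $G_4$ and $G_6$ are algebraically independent
modular forms.

As nested sums over a totally ordered set, both families~\eqref{G} obey the
stuffle multiplication rule. This rule expands $G^\eps_\bu G^\eps_\bv$ as a sum
over the shuffles of $\bu$ and $\bv$, together with terms of the same weight and
smaller depth. The coefficients do not depend on $\eps$.

Everything stated above follows from the next two theorems.

\begin{Thm}\label{thm:limit}
Let $q_N:=\exp\big(2\pi i/(N-\tau)\big)$. As $N\to\infty$ through the odd
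integers, the value of $\zeta[\bs]$ at $q=q_N$ tends to $G_\bs(\tau)$.
\end{Thm}

\begin{Thm}\label{thm:leading}
Suppose that $\sum_\bw m_\bw G_\bw=0$, where the sum is finite and the
coefficients $m_\bw\in\C[G_4,G_6]$ are not all zero. Among the $\bw$ with
$m_\bw\ne0$ take those of largest weight, and among these take those of largest
depth. At least one of the indices so selected is not dyadic.
\end{Thm}

We postpone their proofs to Sections~\ref{sect:limit} and~\ref{sect:parity}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
A non-trivial relation over $\C(q)$ can be scaled so that its coefficients are
polynomials, not all vanishing at $q=1$. Put $q=q_N$ and let $N\to\infty$. By
Theorem~\ref{thm:limit} we obtain a non-trivial $\C$-linear relation between the
functions $G_4^aG_6^bG_\bs$ with $\bs$ dyadic. This contradicts
Theorem~\ref{thm:leading}. \eop

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:dim}.}
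The functions $r_s(y):=y^{s-1}/(1-y)^s$ satisfy $r_sr_t=r_{s+t}+r_{s+t-1}$, so
$\mathcal Z_k\mathcal Z_l\subseteq\mathcal Z_{k+l}$. Hence the products
$(1-q)^{-k}\zeta[4]^a\zeta[6]^b\zeta[\bs]$ with $4a+6b+|\bs|=k$ and $\bs$ dyadic
lie in $\mathcal Z_k$. Suppose that a linear combination of them lies in
$\mathcal Z_{k-1}$. Multiply by $(1-q)^k$ and pass to the limit along $q_N$. The
element of $\mathcal Z_{k-1}$ contributes $0$, so the combination is trivial by
Theorem~\ref{thm:leading}. This proves~\eqref{bound}.

Now consider the blocks
\[
   (2),\ (3),\ (5),\ (9),\ (17),\ (7,7,2),\ (7,9,2),\quad\text{and}\quad
   (s,2)\ \text{ for odd } s\ge7,\ s\ne9,17 .
\]
Every concatenation of blocks is dyadic. No block begins another, so distinct
concatenations give distinct indices. Therefore $b_k\ge b_k'$, where
$\sum b_k'x^k=1/(1-f(x))$ and
\[
   f(x)=x^2+I(x)+x^{16}+x^{18}+x^2\bigg(\frac{x^3}{1-x^2}-I(x)\bigg),
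   \qquad I(x)=x^3+x^5+x^9+x^{17}.
\]
At $x_0=17/25$ we find that $f(x_0)=1.00058\ldots>1$. Write $f=\sum f_jx^j$ and
choose $K$ with $\sum_{j\le K}f_jx_0^j\ge1$. Since $b_k'>0$ for $k\ge2$, there is
a $c>0$ with $b_k'\ge cx_0^{-k}$ for $2\le k\le K+1$. The inequality
$b_k'\ge\sum_{j\le K}f_jb_{k-j}'$ extends this to all larger $k$ by induction.
\eop

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:alg}.}
As in the proof of Theorem~\ref{thm:main}, an algebraic relation would give a
non-zero polynomial over $\C[G_4,G_6]$ vanishing at the corresponding $G_\bs$.
Among its monomials consider those of largest total weight and, subject to this,
largest total depth. Expand the whole relation by the stuffle rule. The leading
terms, in the sense of Theorem~\ref{thm:leading}, are obtained by evaluating the
chosen monomials with the shuffle product. They do not all cancel, because Lyndon
words are algebraically independent in the shuffle algebra~\cite{Radford}. But
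their indices are words in the alphabet $\{2^n+1\}$, and so are all dyadic. This
contradicts Theorem~\ref{thm:leading}. \eop

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:deform}.}
The multiple zeta values of weight $k$ span a space of dimension
$O(1.33^k)$~\cite{DG,Terasoma}, which is $o(b_k)$. If a relation deforms, then
$\sum c_\bs G_\bs=0$ by Theorem~\ref{thm:limit}. Now apply
Theorem~\ref{thm:leading}. \eop

\section{Limits Along Horocycles}\label{sect:limit}

In this section we prove Theorem~\ref{thm:limit}, together with its counterpart
for $G^-$. For $k\ge2$ let $\Psi_k(z):=\sum_{t\in\Z}(z+t)^{-k}$. In the upper
half-plane,
\begin{equation}\label{Lipschitz}
   \Psi_k(z)=\frac{(-2\pi i)^k}{(k-1)!}\sum_{d\ge1}d^{k-1}e^{2\pi idz}.
\end{equation}
Define
\[
   g_\bs(\tau):=\sum_{m_1>\cdots>m_r>0}\;\prod_{j=1}^r\Psi_{s_j}(m_j\tau),
   \qquad \bg:=\sum_\bs g_\bs a_\bs,\qquad \bG^\eps:=\sum_\bs G^\eps_\bs a_\bs .
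\]
By~\eqref{Lipschitz}, $(-2\pi i)^{-|\bs|}g_\bs$ is a power series in
$q=e^{2\pi i\tau}$ with rational coefficients.

\subsection{Summing Over a Row}

Put
\[
   A(z):=\sum_{k\ge2}a_kz^{-k},\qquad
   \Pi(z):=\prod_{t\in\Z}\big(1+A(z+t)\big),\qquad
   Z:=\prod_{t>0}\big(1+A(t)\big).
\]
For $s\ge2$, let $\partial_s$ be the derivation of $\mathfrak A$ given by
\begin{equation}\label{partial}
   \partial_sa_k:=\sum_{l=0}^{s-2}(-1)^l\binom{s-1}{l}
   \big(a_{s-l}\,a_{k+l}+(-1)^sa_{k+l}\,a_{s-l}\big).
\end{equation}
The following lemma is Bouillot's reduction of multitangent
functions~\cite{Bouillot}, with its first two terms made explicit.

\begin{Lem}\label{lem:row}
There are series $B_k\in\mathfrak A$ such that
$\Pi(z)=1+\sum_{k\ge2}B_k\Psi_k(z)$. They satisfy
\[
   B_k=a_k+\sum_{s\ge2}\zeta(s)\,\partial_sa_k+(\text{words of depth at least }3),
\]
and every word of $B_k$ other than $a_k$ has weight greater than $k$.
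\end{Lem}

\noindent{\bf Proof.}
The coefficient of a non-empty word in $\Pi(z)$ is a meromorphic function of
period $1$ whose poles are at the integers. It tends to $0$ as
$|\operatorname{Im}z|\to\infty$. Let $B_k$ be the coefficient of $z^{-k}$ in the
Laurent expansion of $\Pi$ at $0$. By Liouville's theorem,
\[
   \Pi(z)-1-B_1\pi\cot\pi z-\sum_{k\ge2}B_k\Psi_k(z)
\]
is constant. Letting $z\to\pm i\infty$ shows that both this constant and $B_1$
vanish.

A term contributing to $B_k$ must take a letter $a_m$ with $m\ge k$ from the
factor $t=0$. This gives the statement about weights. In depth $2$, the terms
singular at $0$ are $\sum_{t>0}\big(A(z+t)A(z)+A(z)A(z-t)\big)$. For $|z|<1$ the
binomial theorem gives
\[
   A(z\pm t)=\sum_{s\ge2}(\pm t)^{-s}\sum_{l=0}^{s-2}(-1)^l\binom{s-1}{l}a_{s-l}z^l .
\]
Extracting the coefficient of $z^{-k}$ yields~\eqref{partial}. \eop

\medskip
Let $\phi$ be the automorphism $a_k\mapsto B_k$ of $\mathfrak A$, and define an
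invertible linear operator $T$ by $TP:=\phi(P)Z$. We claim that
\begin{equation}\label{GT}
   \bG^+=T\bg,\qquad \bG^-=\iota T\iota\,\bg .
\end{equation}
The first identity is the Fourier expansion of Bachmann and Tasaka~\cite{BT} in
another notation. To prove both, note that
$\bg=\prod_{n>0}\big(1+\sum_ka_k\Psi_k(n\tau)\big)$. In~\eqref{G} with $\eps=+$,
the row $n>0$ contributes the factor
$\Pi(n\tau)=\phi\big(1+\sum_ka_k\Psi_k(n\tau)\big)$, and the row $n=0$
contributes $Z$. With $\eps=-$, the identity $A(-z)=\iota A(z)$ shows that the
corresponding factors are
\[
   \iota\Pi(-n\tau)=\iota\phi\iota\Big(1+\sum_ka_k\Psi_k(n\tau)\Big)
   \qquad\text{and}\qquad \iota Z .
\]
Since $\Psi_k(n\tau)$ decays exponentially in $n$, the limits~\eqref{G} exist
and~\eqref{GT} holds.

\subsection{Proof of the Limit Formula}

\begin{Lem}\label{lem:limit}
Fix $\tau$ and $\eps$, and put $\omega:=N-\eps\tau$. As $N\to\infty$ through the
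odd integers,
\[
   \omega^{-|\bs|}g_\bs(\eps/\omega)\longrightarrow G^\eps_\bs(\tau).
\]
\end{Lem}

\noindent{\bf Proof.}
Assume that $N\ge3$. Implied constants depend only on $\tau$ and $\bs$. For real
$u>0$ put
\begin{equation}\label{beta}
   \beta_k(u):=\omega^{-k}\Psi_k(\eps u/\omega)
   =\sum_{n'\in\Z}\big(n'\tau+\eps(u-n'N)\big)^{-k}.
\end{equation}
Then $\omega^{-|\bs|}g_\bs(\eps/\omega)$ is the sum of
$\prod_j\beta_{s_j}(m_j)$ over $m_1>\cdots>m_r>0$.

Write $u=nN+t$ with $n\ge0$ and $|t|\le N/2$, and say that $u$ lies in the $n$th
block. For every integer $n'$ we have $|u-n'N|\ge\max(|t|,|n-n'|)$. Since $1$
and $\tau$ are linearly independent over the reals,
\[
   \big|n'\tau+\eps(u-n'N)\big|\gg|n'|+|u-n'N|\gg n+|t| .
\]
In other words,
\begin{equation}\label{dist}
   |\omega|\,\dist(\eps u/\omega,\Z)\gg n+|t| .
\end{equation}
Now $\Psi_k(z)\ll\dist(z,\Z)^{-k}$ for all $z\notin\Z$, because $\Psi_k$ is
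periodic and decays exponentially as $|\operatorname{Im}z|\to\infty$. Hence
\begin{equation}\label{betabound}
   \beta_k(nN+t)\ll(n+|t|)^{-k}.
\end{equation}
Thus for $n\ge1$, both the sum and the integral of $|\beta_k|$ over the $n$th
block are $O(n^{1-k})$.

We next show that if $\bu=(u_1,\dots,u_p)$ is a non-empty index and the integer
$m$ lies in the $n$th block, where $n\ge1$, then
\begin{equation}\label{tail}
   R_\bu(m):=\sum_{m_1>\cdots>m_p>m}\;\prod_{j=1}^p\beta_{u_j}(m_j)\ll\frac1n .
\end{equation}
If $p=1$ and $u_1\ge3$, this follows on summing over the blocks. Let $\bu=(2)$.
Since $\beta_2'=-2\eps\beta_3$, the sum differs by $O(1/n)$ from
\[
   \int_m^\infty\beta_2(u)\,du=\frac{\eps\pi}{\omega}\,(\cot\pi z+i),
   \qquad z=\eps m/\omega .
\]
In the upper half-plane $\cot\pi z+i\ll\dist(z,\Z)^{-1}$, so the integral is also
$O(1/n)$ by~\eqref{dist}. The general case follows by induction on $p$, because
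\[
   R_{(\bu,s)}(m)=\sum_{m'>m}R_\bu(m')\beta_s(m')
   \ll\sum_{n'\ge n}\frac1{n'}\cdot\frac1{n'}\ll\frac1n .
\]

Now fix $L\ge1$, and let $M$ be the last integer in the $L$th block. Splitting
the summation variables at $M$ gives
\begin{equation}\label{split}
   \omega^{-|\bs|}g_\bs(\eps/\omega)=\sum_{\bs=(\bu,\bv)}R_\bu(M)\,H_\bv(M),
\end{equation}
where $H_\bv(M)$ is the nested sum over positive integers not exceeding $M$, and
both $R$ and $H$ equal $1$ on the empty index. For fixed $(n,t)$,
formula~\eqref{beta} shows that $\beta_k(nN+t)\to(n\tau+\eps t)^{-k}$ as
$N\to\infty$. The order of the integers $nN+t$ is the lexicographic order of the
pairs $(n,t)$. By~\eqref{betabound} and dominated convergence, $H_\bv(M)$
therefore tends to the $L$th truncation of $G^\eps_\bv(\tau)$ in~\eqref{G}.

These truncations are bounded in $L$. By~\eqref{tail}, the terms
of~\eqref{split} with $\bu$ non-empty thus contribute $O(1/L)$ in the limit
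$N\to\infty$. It remains to let $L\to\infty$. \eop

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:limit}.}
We have $r_s(y)=\sum_{d\ge1}\binom{d}{s-1}y^d$. The polynomial $\binom{d}{s-1}$
in $d$ has leading term $d^{s-1}/(s-1)!$ and no constant term.
By~\eqref{Lipschitz}, if $q=e^{2\pi i\tau'}$ then
\[
   (1-q)^{-|\bs|}\zeta[\bs]=(-2\pi i)^{-|\bs|}g_\bs(\tau')
   +\sum_{|\bw|<|\bs|}c_{\bs,\bw}\,g_\bw(\tau')
\]
for certain constants $c_{\bs,\bw}$. Take $\tau'=1/\omega$ with $\omega=N-\tau$.
Then $\omega(1-q_N)\to-2\pi i$, and the result follows from
Lemma~\ref{lem:limit} with $\eps=+$. \eop

\section{Operators That Lower the Weight}\label{sect:operators}

Let $\mathcal E$ be the $\C$-algebra spanned by the functions $G_\bs$, and write
$\bG:=\bG^+$. In this section we construct linear maps on $\mathcal E$ modeled on
the following operators on $\mathfrak A$.

\begin{Def}
For odd $s\ge3$, let $D_s$ be the derivation
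\begin{equation}\label{D}
   D_sa_k:=\sum_{l=1}^{s-2}(-1)^l\binom{s-1}{l}
   \big(a_{s-l}\,a_{k+l}-a_{k+l}\,a_{s-l}\big),
\end{equation}
and put $E_sP:=a_sP+D_sP$. Also put $E_2P:=a_2P$.
\end{Def}

Each $E_s$ raises the weight by $s$ and the depth by $1$.

\begin{Thm}\label{thm:operators}
Let $s=2$, or let $s\ge3$ be odd. There are a $\C[G_4,G_6]$-linear map
$e_s:\mathcal E\to\mathcal E$ and a linear operator $\widetilde E_s$ on
$\mathfrak A$ with the following properties.
\begin{enumerate}
\item $\widetilde E_s$ raises the weight by exactly $s$, and
$\widetilde E_s-E_s$ raises the depth by at least $2$.
\item $e_s\bG=\widetilde E_s\bG$, where $e_s$ is applied to each coefficient.
\end{enumerate}
\end{Thm}

For $s=2$ we rely on the lowering operator of the $\mathfrak{sl}_2$-action
established in~\cite{BKanno}. Its existence is stated as a conjecture, in the
form below, in the introduction to~\cite{BKM}.

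\begin{Prop}[Bachmann and Kanno~\cite{BKanno}]\label{prop:delta}
The $\Q$-algebra spanned by the $G_\bs$ has a derivation $\delta$ such that
$\delta G_{s_1,\dots,s_r}=-\frac12G_{s_2,\dots,s_r}$ if $s_1=2$, and
$\delta G_{s_1,\dots,s_r}=0$ if $s_1>2$.
\end{Prop}

We also need the following lemma, whose assertion about the grading is likewise
found in~\cite{BKanno}.

\begin{Lem}\label{lem:relations}
The space of $\C$-linear relations between the $G_\bs$ is spanned by relations
that are homogeneous in the weight and have rational coefficients. Every such
relation remains true when each $G_\bs$ is replaced by $G^-_\bs$.
\end{Lem}

\noindent{\bf Proof.}
Let $\mathcal R_k$ be the space of vectors $(c_\bs)_{|\bs|=k}$ for which
$\sum c_\bs g_\bs$ is a linear combination of the $g_\bw$ with $|\bw|<k$. Since
the series $(-2\pi i)^{-|\bs|}g_\bs$ have rational coefficients, $\mathcal R_k$
is spanned by rational vectors. Let $(c_\bs)\in\mathcal R_k$. Evaluate the
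corresponding identity at $\eps/\omega$, multiply by $\omega^{-k}$, and apply
Lemma~\ref{lem:limit}. We find that $\sum c_\bs G^\eps_\bs=0$ for both signs
$\eps$.

Conversely, take a relation between the $G_\bs$ whose top weight is $k$.
By~\eqref{GT}, each $G_\bs$ equals $g_\bs$ plus a combination of the $g_\bw$ of
smaller weight. So the weight $k$ part of the relation lies in $\mathcal R_k$,
and is itself a relation. Subtracting it and using induction on $k$, we see that
the space of relations is $\bigoplus_k\mathcal R_k$. \eop

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:operators}.}
By Lemma~\ref{lem:relations}, the algebra $\mathcal E$ is graded by weight, and
$\delta$ extends to a $\C$-linear derivation of $\mathcal E$. This derivation
kills $G_4$ and $G_6$. For $s=2$ we can therefore take $e_2:=-2\delta$ and
$\widetilde E_2:=E_2$.

For odd $s$, put $\Theta:=\iota T\iota T^{-1}$. Then $\bG^-=\Theta\bG$
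by~\eqref{GT}, so each $G^-_\bw$ lies in $\mathcal E$. By
Lemma~\ref{lem:relations} there is a well-defined linear map
\[
   \vartheta:\mathcal E\to\mathcal E,\qquad \vartheta G_\bw:=G^-_\bw .
\]
It is multiplicative, since both families obey the same stuffle rule. It fixes
$G_4$ and $G_6$, since $G_k^-=G_k$ for even $k$.

Let $\Theta_s$ be the component of $\Theta$ that raises the weight by $s$, and
let $\vartheta_s$ be the component of $\vartheta$ that lowers the weight by $s$.
Comparing weights shows that $\vartheta_s$ is $\C[G_4,G_6]$-linear and that
$\vartheta_s\bG=\Theta_s\bG$.

It remains to find the leading term of $\Theta_s$. Put
$S_sP:=\partial_sP+Pa_s$. By Lemma~\ref{lem:row},
\[
   T=1+\sum_{s\ge2}\zeta(s)S_s+\cdots,
\]
where the omitted terms raise the depth by at least $2$. Since
$\iota S_s\iota=(-1)^sS_s$, it follows that
\[
   \Theta=1-2\sum_{s\text{ odd}}\zeta(s)S_s+\cdots
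\]
in the same sense. When $s$ is odd, the term $l=0$ of~\eqref{partial} is the
inner derivation $P\mapsto a_sP-Pa_s$, and the other terms make up $D_s$. Hence
$S_s=E_s$. We can now take $e_s:=-\vartheta_s/(2\zeta(s))$ and
$\widetilde E_s:=-\Theta_s/(2\zeta(s))$. \eop

\section{Reduction Modulo $2$}\label{sect:parity}

For an index $\bv=(v_1,\dots,v_r)$ whose entries are $2$ or odd, write
$E_\bv:=E_{v_1}\cdots E_{v_r}$. Then $E_\bv1$ is an integral combination of words
with the same weight and depth as $\bv$. The last ingredient is the following.

\begin{Lem}\label{lem:odd}
Let $\bv$ and $\bw$ run through the dyadic indices of a given weight and depth.
The matrix $\big(\langle\bw,E_\bv1\rangle\big)$ has odd determinant.
\end{Lem}

\noindent{\bf Proof.}
We work modulo $2$. Let $s\ge3$ be odd, and let $2^\nu$ be the largest power of
$2$ dividing $s-1$. Since
\[
   (1+z)^{s-1}\equiv(1+z^{2^\nu})^{(s-1)/2^\nu},
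\]
only the terms of~\eqref{D} with $2^\nu\mid l$ survive. Such an $l$ is even and
positive. Hence for even $k$, $D_sa_k$ lies in the two-sided ideal generated by
$a_4,a_6,a_8,\dots$. All our operators therefore descend to the quotient
$\F_2\langle a_2,a_3,a_5,a_7,\dots\rangle$, in which the coefficients of dyadic
words can still be read off. In this quotient:
\begin{enumerate}
\item[(a)] $D_sa_2=0$.
\item[(b)] For odd $k$, $D_sa_k$ is a sum of products of two odd letters, one of
which has subscript at most $s^\flat$.
\end{enumerate}

Suppose first that all entries of the dyadic index $\bv$ are odd. For two words
of equal depth in the odd letters, write $u'\prec u$ if there is a letter that
occurs with different multiplicities in them, and the smallest such letter occurs
more often in $u'$. This is a strict partial order, and it is preserved by left
multiplication by a letter. We claim that
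\begin{equation}\label{run}
   E_\bv1=a_\bv+(\text{words}\prec a_\bv).
\end{equation}
Write $\bv=(s,\bv')$, so that $E_\bv1=a_sE_{\bv'}1+D_sE_{\bv'}1$. The index
$\bv'$ is dyadic, and by induction the first term has the required form. By~(b),
each word in the second term contains a letter with subscript at most $s^\flat$.
But every entry of $\bv$ exceeds $s^\flat$, because $\bv$ is dyadic. So each of
these words is $\prec a_\bv$, and~\eqref{run} follows.

In general, a word in the quotient factors uniquely as
$u_0a_2u_1a_2\cdots a_2u_n$, where the \emph{runs} $u_j$ are possibly empty words
in the odd letters. Call the sequence of depths of $u_0,\dots,u_n$ the
\emph{shape} of the word. If $s$ is odd and $u$ is a run, then (a) gives
\[
   E_s(u\,a_2P)=(E_su)\,a_2P+u\,a_2\,D_sP .
\]
Thus $E_s$ preserves the number of letters $a_2$, and only the first term
lengthens the initial run. Consequently, if $\bv_0$ has only odd entries, then
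$E_{\bv_0}(a_2P)$ is equal to $(E_{\bv_0}1)\,a_2P$ plus words with a shorter
initial run.

Now let $\bv=(\bv_0,2,\bv_1,2,\dots,2,\bv_n)$ be dyadic, where each $\bv_j$ has
only odd entries. Induction on $n$ gives
\[
   E_\bv1=(E_{\bv_0}1)\,a_2\,(E_{\bv_1}1)\cdots a_2\,(E_{\bv_n}1)
   +(\text{words of lexicographically smaller shape}).
\]
Apply~\eqref{run} to each $\bv_j$. We see that $a_\bv$ occurs in $E_\bv1$ with
coefficient $1$. Every other word that occurs has the same number of runs, and is
of one of two kinds. Either its shape is smaller, or its shape is the same and
each of its runs equals or precedes the corresponding run of $a_\bv$. These
conditions define a strict partial order on words. With respect to any linear
extension of that order, the matrix is unitriangular modulo $2$. \eop

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:leading}.}
Let $k$ and $r$ be the weight and depth of the selected indices, and suppose that
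all of them are dyadic. For a dyadic index $\bv$ of weight $k$ and depth $r$, put
$e_\bv:=e_{v_r}\cdots e_{v_1}$. A map applied to coefficients commutes with the
operators $\widetilde E_s$, so Theorem~\ref{thm:operators} gives
\[
   e_\bv G_\bw=\big\langle\bw,\ \widetilde E_{v_1}\cdots\widetilde E_{v_r}\bG\big\rangle .
\]
The product of operators on the right raises the weight by exactly $k$, and it
differs from $E_\bv$ by an operator that raises the depth by more than $r$. Hence
$e_\bv G_\bw=0$ if $|\bw|<k$, and also if $|\bw|=k$ and $\bw$ has depth less than
$r$. If $\bw$ has weight $k$ and depth $r$, only the constant term of $\bG$
contributes, and $e_\bv G_\bw=\langle\bw,E_\bv1\rangle$.

Since $e_\bv$ is $\C[G_4,G_6]$-linear, applying it to the given relation yields
\[
   \sum_\bw m_\bw\,\langle\bw,E_\bv1\rangle=0,
\]
where the sum is over the dyadic indices of weight $k$ and depth $r$. This holds
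for every such $\bv$. By Lemma~\ref{lem:odd}, all these $m_\bw$ vanish, contrary
to the choice of $k$ and $r$. \eop

\begin{Rem}
The operators can be tested against the relations
\[
   6G_{3,3}-3G_{4,2}=G_6,\qquad 4G_{3,4}+3G_{4,3}-2G_{5,2}=G_7
\]
recorded in~\cite{BKM}. We have
\[
   E_3E_31=a_3a_3-2a_2a_4+2a_4a_2,\qquad
   E_5E_21=5a_5a_2-4a_2a_5+10a_3a_4-10a_4a_3 .
\]
The pairings with the left-hand sides are $6-6=0$ and $40-30-10=0$, as the proof
above requires.
\end{Rem}

\begin{Rem}
The first discrepancy between~\eqref{bound} and~\eqref{conj} comes from the index
$(7,3)$. We have $E_7E_31\equiv E_3E_71\pmod2$, although these two elements are
independent over $\Q$. Thus the gap cannot be closed by reducing the vectors
$E_\bv1$ modulo $2$ alone.
\end{Rem}

\end{document}
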